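\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{assumption}[theorem]{Assumption}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Lifshits tails for anisotropically decaying impurities]{Lifshits tails for anisotropically decaying impurities:\\ one short proof for all regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirsch and Warzel determined the Lifshits exponent of Schr\"odinger operators with a periodic background and a positive random potential whose impurity potential decays like $(|x_1|^{\alpha_1}+\dots+|x_m|^{\alpha_m})^{-1}$. Their proof treats a quantum, a classical and a mixed regime by separate constructions. We give a short proof of the full theorem in which the regimes are never distinguished. After a single truncation, the average of the potential over a cube dominates a weighted sum of independent random variables, and the Lifshits exponent is read off from the largest weight. The tools are the ground-state representation and the inequalities of Poincar\'e and Markov.
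\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The integrated density of states $N(E)$ of a random Schr\"odinger operator on $\R^d$ counts the states with energy less than $E$ in a unit of volume \cite{Kir89,CL90,PF92,KM07}. States close to the spectral minimum $E_0$ require the random potential to be unusually small on a large region. Lifshits \cite{Lif63} concluded that $N(E)$ should vanish roughly like $\exp[-(E-E_0)^{-\eta}]$ as $E\downarrow E_0$. The number $\eta$ is called the Lifshits exponent.

For Poissonian impurities with a positive impurity potential $f(x)\sim|x|^{-\alpha}$, Donsker and Varadhan \cite{DV75} (see also \cite{Nak77}) obtained the \emph{quantum} value $\eta=d/2$ when $\alpha>d+2$. Pastur \cite{Pas77} obtained the \emph{classical} value $\eta=d/(\alpha-d)$ when $d<\alpha<d+2$. The corresponding results for alloy-type potentials are in \cite{KM83,KS86,Mez87}. Kirsch and Warzel \cite{KW05} considered a class of random measures containing both models, and allowed the anisotropic decay
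\begin{equation}
 f(x_1,\dots,x_m)\sim\big(|x_1|^{\alpha_1}+\dots+|x_m|^{\alpha_m}\big)^{-1},\qquad x_k\in\R^{d_k}.
\end{equation}
They found that the Lifshits exponent is
\begin{equation}\label{eq:eta}
 \eta:=\sum_{k=1}^m\max\Big\{\frac{d_k}{2},\frac{\gamma_k}{1-\gamma}\Big\},
 \qquad\text{where}\quad \gamma_k:=\frac{d_k}{\alpha_k},\quad \gamma:=\sum_{k=1}^m\gamma_k .
\end{equation}
Thus some directions may behave in the quantum way and others in the classical way.

Most of the work in \cite{KW05}, where the proof is written out for $m=2$, goes into the upper bound on $N$. The quantum, mixed and classical regimes are treated on a large cube, a thin cuboid and a unit cube, respectively. Each has its own cut-off and its own application of Temple's inequality, following \cite{Sim85,KS86}. The argument also needs Mezincescu's boundary conditions and gap estimate \cite{Mez87} and, in the mixed regime, an error estimate in terms of the marginals of $f$. Shen's extension to surface models \cite{She12} also proceeds regime by regime. We know of no later simplification.

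The purpose of this paper is to replace the three constructions by one, valid for every $m$. At energy $E_0+E$ we always work on a cube of side $L\approx E^{-1/2}$. We cut $f$ off at a height of order $1/t$ and restrict it to a box with sides of order $r_k=t^{1/\alpha_k}$, where $t=L^{2/(1-\gamma)}$. The integral of the resulting potential over the cube dominates a weighted sum of independent random variables. The weights come from convolving the cube with the truncated $f$, so they are spread over about
\[
 \prod_{k=1}^m\max\{L,r_k\}^{d_k}=L^{2\eta}
\]
lattice sites. The sum is therefore small with probability at most $\exp[-cL^{2\eta}]$. All the maxima in (\ref{eq:eta}) arise at this one point, and there is no error term to control.

This step, carried out in Section~\ref{sec:upper}, is the contribution of the paper. The other ideas are known, and we include their short proofs. The periodic background is removed by the ground-state representation, as in the gap comparisons of \cite{KS87}. Lemma~\ref{lem:FP}, and the counting of eigenvalues by counting cubes, go back to Fefferman and Phong \cite{Fef83}; the truncated form of the lemma appears in \cite[Sec.~2]{AB07}. A related cube count gives Lifshits tails for compactly supported impurities in \cite{DFM21}, and Thirring's inequality plays a role similar to that of Lemma~\ref{lem:FP} in \cite{KM83,SV17,SV21}. The capping of the random masses is adapted from \cite{KW05}. Our lower bound on $N$ is the argument of \cite[Sec.~5]{KW05}, which builds on \cite{KS86}, rewritten with weights in place of marginals. No result of \cite{KW05} is used in the proof.

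\section{Basic quantities and main result}

\subsection{Random potentials}

We write $|\cdot|$ for the maximum norm of a vector and for the Lebesgue measure of a set, and put $Q_\ell:=\{x\in\R^d:|x|<\ell/2\}$. The half-open unit cubes $\Lambda_j=\Lambda_0+j$, centred at $j\in\Z^d$, partition $\R^d$. The random potential is
\begin{equation}
 V(x):=\int_{\R^d}f(x-y)\,\mu(dy),
\end{equation}
where $\mu$ is a random positive, locally finite Borel measure on $\R^d$, defined on a complete probability space $(\Omega,\mathcal A,\PP)$. We suppress the dependence on $\omega\in\Omega$ and set $X_j:=\mu(\Lambda_j)$.

\begin{assumption}\label{ass:mu}
The random measure has the following properties.
\begin{enumerate}
\item Its law is invariant under translations by $\Z^d$.
\item The masses of Borel sets lying in distinct cubes $\Lambda_j$ are independent.
\item $0<\EE[X_0]<\infty$.
\item For some $\kappa>0$ and all small $\varepsilon>0$ one has $\PP\{X_0<\varepsilon\}\ge\varepsilon^\kappa$.
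\end{enumerate}
\end{assumption}

In particular, the $X_j$ are independent and identically distributed. Examples are the Poisson process, and the alloy-type measure $\sum_jX_j\delta_j$ subject to (iii) and (iv).

To describe the decay of $f$, write $x=(x_1,\dots,x_m)\in\R^{d_1}\times\dots\times\R^{d_m}=\R^d$. Given exponents $\alpha_1,\dots,\alpha_m\in[0,\infty]$, put
\[
 I:=\{k:\alpha_k<\infty\},\qquad \varrho(x):=\sum_{k\in I}|x_k|^{\alpha_k},\qquad 1/\infty:=0 .
\]

\begin{assumption}\label{ass:f}
The impurity potential $f:\R^d\to[0,\infty[$ has the following properties.
\begin{enumerate}
\item It is strictly positive on a non-empty open set, and $\sum_j\|f\|_{{\rm L}^p(\Lambda_j)}<\infty$, where $p=2$ for $d\le3$ and $p>d/2$ for $d\ge4$.
\item There are constants $f_u,f_0>0$ and $R\ge4$ such that, for all $|x|>R$,
\begin{align}
 f(x)&=0 &&\text{if $|x_k|>R$ for some $k\notin I$,}\label{eq:fsupp}\\
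 \varrho(x)\,f(x)&\le f_0, \label{eq:fup}\\
 \varrho(x)\int_{\Lambda_0}f(y-x)\,dy&\ge f_u &&\text{if $x_k=0$ for all $k\notin I$.}\label{eq:flow}
\end{align}
\end{enumerate}
\end{assumption}

\begin{remark}
When all exponents are finite, this is Assumption~2.4 of \cite{KW05}. When some are infinite, it is implied by that assumption with the conventions adopted there, and it admits compact support in the directions $k\notin I$. Note that $0<\|f\|_1<\infty$. It follows that no $\alpha_k$ is zero. Otherwise $\varrho$ would be bounded on the $k$-th coordinate subspace, and summing (\ref{eq:flow}) over its lattice points would give $\|f\|_1=\infty$.
\end{remark}

\subsection{Random Schr\"odinger operators and the integrated density of states}

We consider $H(V):=-\Delta+U_{\rm per}+V$ on ${\rm L}^2(\R^d)$ and set $E_0:=\inf\operatorname{spec}H(0)$.

\begin{assumption}\label{ass:U}
$U_{\rm per}$ is real-valued, $\Z^d$-periodic and locally in ${\rm L}^{s}$ for some $s>d$.
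\end{assumption}

We recall the standard definition of $N$ \cite{Kir89,CL90,PF92}. Almost surely $V\in{\rm L}^p_{\rm loc}(\R^d)$, and the Dirichlet restriction $H^D_\ell$ of $H(V)$ to $Q_\ell$ is given by the form
\[
 q(\varphi):=\int_{Q_\ell}\big(|\nabla\varphi|^2+(U_{\rm per}+V)|\varphi|^2\big),\qquad \varphi\in W_0^{1,2}(Q_\ell).
\]
Let $N_\ell(E)$ be the number of its eigenvalues below $E$, counted with multiplicity. The integrated density of states is the non-random, non-decreasing function $N$ for which, almost surely,
\begin{equation}\label{eq:defN}
 N(E)=\lim_{\ell\to\infty}\ell^{-d}N_\ell(E)
\end{equation}
at each continuity point $E$ of $N$.

\subsection{Lifshits tails}

The limit (\ref{eq:limit}) below is Theorem~2.8 of \cite{KW05}.

\begin{theorem}[Kirsch and Warzel]\label{thm:main}
Under Assumptions~\ref{ass:mu}, \ref{ass:f} and \ref{ass:U} one has $\gamma<1$. With $\eta$ as in \eqref{eq:eta}, there are constants $c,C>0$ such that
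\begin{equation}\label{eq:main}
 \exp\big[-CE^{-\eta}\,|\log E|\big]\le N(E_0+E)\le\exp\big[-cE^{-\eta}\big]
\end{equation}
for all small $E>0$. In particular,
\begin{equation}\label{eq:limit}
 \lim_{E\downarrow E_0}\frac{\log|\log N(E)|}{|\log(E-E_0)|}
 =\sum_{k=1}^m\max\Big\{\frac{d_k}{2},\frac{\gamma_k}{1-\gamma}\Big\}.
\end{equation}
\end{theorem}

\begin{remarks}\label{rem:main}
(i) If $\PP\{X_0=0\}>0$, the factor $|\log E|$ in (\ref{eq:main}) can be dropped, as in \cite{KW05}.

(ii) In terms of the lengths $L$ and $r_k$ of the Introduction, the $k$-th direction is quantum if $r_k\le L$ and classical if $r_k>L$. The proof does not ask which is the case, so it covers the transition lines as well.
\end{remarks}

\section{Basic inequalities and auxiliary results}

After adding a constant to $U_{\rm per}$ we may assume $E_0=0$. The letters $c$ and $C$ denote positive finite constants which depend only on the data in Assumptions~\ref{ass:mu}, \ref{ass:f} and \ref{ass:U}. They may change from line to line unless they carry an index.

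\subsection{Reduction to averages of the potential}

Let $Q$ be an open cube of side $L$, and let $u_Q$ denote the mean of a function $u$ over $Q$. The first non-zero Neumann eigenvalue of $Q$ is $\pi^2/L^2$, which gives Poincar\'e's inequality
\begin{equation}\label{eq:poincare}
 L^{-2}\int_Q|u-u_Q|^2\le\int_Q|\nabla u|^2,\qquad u\in W^{1,2}(Q).
\end{equation}

\begin{lemma}\label{lem:FP}
Let $M:=\min\{V,L^{-2}\}$. Then every $u\in W^{1,2}(Q)$ satisfies
\[
 M_Q\int_Q|u|^2\le3\int_Q\big(|\nabla u|^2+V|u|^2\big).
\]
\end{lemma}

\begin{proof}
Since $|u_Q|^2\le2|u-u_Q|^2+2|u|^2$, we have
\[
 M_Q\int_Q|u|^2=M_Q\int_Q|u-u_Q|^2+\int_QM\,|u_Q|^2
 \le\frac{3}{L^2}\int_Q|u-u_Q|^2+2\int_QV|u|^2 .
\]
Now apply (\ref{eq:poincare}).
\end{proof}

The next proposition contains all the spectral theory that we need.

\begin{proposition}\label{prop:sandwich}
There are constants $c_0,C_0>0$ such that, for all $L\in\N$ and $0<a\le1\le b$,
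\begin{align}
 N(E)&\le L^{-d}\,\PP\Big\{\int_{Q_L}\min\{V,L^{-2}\}<aL^{d-2}\Big\}
   &&\text{if }E<c_0\,aL^{-2},\label{eq:Nup}\\
 N(E)&\ge L^{-d}\,\PP\Big\{\int_{Q_L}V\le bL^{d-2}\Big\}
   &&\text{if }E>C_0\,bL^{-2}.\label{eq:Nlow}
\end{align}
\end{proposition}

\begin{proof}
By Assumption~\ref{ass:U} and $E_0=0$, the equation $(-\Delta+U_{\rm per})\psi=0$ has a strictly positive, $\Z^d$-periodic weak solution $\psi\in\mathcal C^1(\R^d)$; see \cite[Sec.~XIII.16]{RS78} and \cite[Thm.~C.2.4]{Sim82}. Multiplication by $\psi$ is an isomorphism of $W_0^{1,2}(Q_\ell)$. We have $|\nabla(\psi u)|^2=\psi^2|\nabla u|^2+\nabla\psi\cdot\nabla(\psi|u|^2)$. Testing the equation against $\psi|u|^2$ therefore gives
\[
 q(\psi u)=\int_{Q_\ell}\big(|\nabla u|^2+V|u|^2\big)\psi^2
\]
for $u\in\mathcal C_c^\infty(Q_\ell)$, and by density for $u\in W_0^{1,2}(Q_\ell)$. With $K:=\max\psi^2/\min\psi^2$ we obtain, for $u\ne0$,
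\begin{equation}\label{eq:ray}
 \frac{\mathcal R(u)}{K}\le\frac{q(\psi u)}{\|\psi u\|_2^2}\le K\,\mathcal R(u),
 \qquad\text{where}\quad
 \mathcal R(u):=\frac{\int(|\nabla u|^2+V|u|^2)}{\int|u|^2}.
\end{equation}
Take $\ell=nL$ with $n$ odd. Up to a null set, $Q_\ell$ is the union of $n^d$ cubes $Q=Q_L+z$ with $z\in L\Z^d$.

Let $A_n$ be the number of these cubes with $M_Q<aL^{-2}$, and suppose that $u_Q=0$ on each of them. Then
\[
 aL^{-2}\int_Q|u|^2\le3\int_Q\big(|\nabla u|^2+V|u|^2\big)
\]
holds on these $A_n$ cubes by (\ref{eq:poincare}), and on the others by Lemma~\ref{lem:FP}. Hence $\mathcal R\ge aL^{-2}/3$ on a subspace of codimension at most $A_n$. By (\ref{eq:ray}) and the min-max principle, $N_\ell(E)\le A_n$ for $E<c_0aL^{-2}$, where $c_0:=1/(3K)$.

Next let $A_n'$ be the number of cubes with $V_Q\le bL^{-2}$. Fix $\theta\in\mathcal C_c^\infty(Q_1)$ with $\|\theta\|_2=1$, and put $C_0:=K(\|\nabla\theta\|_2^2+\|\theta\|_\infty^2)$. Each of these cubes $Q_L+z$ supports the function $u=\theta((\,\cdot-z)/L)$, for which $K\mathcal R(u)\le C_0bL^{-2}$. The supports are disjoint, so the same bound holds on the span of these functions. Hence $N_\ell(E)\ge A_n'$ for $E>C_0bL^{-2}$.

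The ratios $A_n/n^d$ and $A_n'/n^d$ lie in $[0,1]$. By stationarity, their expectations are the probabilities in (\ref{eq:Nup}) and (\ref{eq:Nlow}). At continuity points of $N$ the claims now follow from (\ref{eq:defN}) and Fatou's lemma, applied to $A_n/n^d$ and to $1-A_n'/n^d$. They extend to the other energies because $N$ is monotone and both ranges of $E$ are open.
\end{proof}

\subsection{Elementary facts about the truncated impurity potential}

For $t\ge1$ define
\begin{equation}
 \begin{gathered}
 r_k:=t^{1/\alpha_k},\qquad
 B_t:=\{x\in\R^d:|x_k|\le R\,r_k\text{ for all }k\},\\
 g_t:=\min\{f,f_0/t\}\,\mathbf 1_{B_t}.
 \end{gathered}
\end{equation}
Then $r_k\ge1$, $\prod_kr_k^{d_k}=t^\gamma$ and $|B_t|=(2R)^d\,t^\gamma$.

\begin{lemma}\label{lem:f}
We have $\gamma<1$, and for all large $t$
\[
 \int_{\R^d}g_t\ge c\,t^{\gamma-1},\qquad \int_{\R^d\setminus B_t}f\le C\,t^{\gamma-1}.
\]
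\end{lemma}

\begin{proof}
If $I$ is empty, then $\gamma=0$ and $f$ vanishes outside $B_t=B_1$. The claims follow from $g_t\ge g_1/t$ and $\int g_1>0$.

Otherwise consider the sites $j\in\Z^d$ with $2r_k\le|j_k|\le3r_k$ for $k\in I$ and $j_k=0$ for $k\notin I$. There are at least $t^\gamma$ of them. For large $t$, each of their cubes $\Lambda_j$ lies in $B_t$ and consists of points with $|x|>R$ and $\varrho(x)\ge t$. So $g_t=f$ on $\Lambda_j$ by (\ref{eq:fup}), and $\int_{\Lambda_j}f\ge f_u/\varrho(-j)\ge c/t$ by (\ref{eq:flow}). This proves the first inequality. It forces $\gamma<1$, because $\int g_t\to0$ as $t\to\infty$ by dominated convergence.

By (\ref{eq:fsupp}) and (\ref{eq:fup}) we have $f\le f_0/t$ outside $B_t$, for every $t\ge1$. In particular, $f$ vanishes outside the union of these boxes. Therefore
\[
 \int_{\R^d\setminus B_t}f\le\sum_{n=0}^\infty\frac{f_0}{2^nt}\,|B_{2^{n+1}t}|
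 =C\,t^{\gamma-1}\sum_{n=0}^\infty2^{n(\gamma-1)},
\]
and the last series converges.
\end{proof}

From now on $L$ is a large integer and $t:=L^{2/(1-\gamma)}$. Then $r_k^{d_k}=L^{2\gamma_k/(1-\gamma)}$, so that
\begin{equation}\label{eq:scales}
 t^{\gamma-1}=L^{-2}\qquad\text{and}\qquad\prod_{k=1}^m\max\{L,r_k\}^{d_k}=L^{2\eta}.
\end{equation}
To pass from $\mu$ to the masses $X_j$ we use two facts about a measurable function $g\ge0$. First, by inclusion of the domains of integration,
\begin{equation}\label{eq:incl}
 \int_{Q_{L-1}-j}g\le\int_{Q_L}g(x-y)\,dx\le\int_{Q_{L+1}-j}g\qquad\text{for }y\in\Lambda_j .
\end{equation}
Second, for $n\in\N$ almost every point lies in exactly $n^d$ of the cubes $Q_n-j$, so
\begin{equation}\label{eq:cover}
 \sum_{j\in\Z^d}\int_{Q_n-j}g=n^d\int_{\R^d}g .
\end{equation}

\section{Upper bound}\label{sec:upper}

\subsection{Lower bound on the averaged potential}

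Define
\[
 \xi_j:=\frac{X_j}{1+X_j},\qquad w_j:=\int_{Q_{L-1}-j}g_t,\qquad
 S:=\sum_{j\in\Z^d}w_j,\qquad w_*:=\max_{j\in\Z^d}w_j .
\]
The $\xi_j$ are independent and identically distributed in $[0,1]$, with mean $\sigma:=\EE[\xi_0]>0$. The weights $w_j\ge0$ are non-random, and only finitely many are non-zero.

\begin{lemma}\label{lem:up}
For large $L$ we have $S\ge cL^{d-2}$ and $w_*\le CL^{d-2-2\eta}$. Moreover, there is a constant $c_1>0$ such that
\begin{equation}\label{eq:dominate}
 \int_{Q_L}\min\{V,L^{-2}\}\ge c_1\sum_jw_j\,\xi_j .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:cover}), Lemma~\ref{lem:f} and (\ref{eq:scales}), $S=(L-1)^d\int g_t\ge cL^{d-2}$.

The set $(Q_{L-1}-j)\cap B_t$ is a box whose sides in the $k$-th direction are at most $\min\{L,2Rr_k\}$. Since $\min\{L,r_k\}\max\{L,r_k\}=L\,r_k$, we get from (\ref{eq:scales})
\begin{equation}
 w_j\le\frac Ct\prod_{k=1}^m\min\{L,r_k\}^{d_k}
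 =\frac{C\,L^d\,t^{\gamma-1}}{\prod_k\max\{L,r_k\}^{d_k}}=C\,L^{d-2-2\eta}.
\end{equation}

For (\ref{eq:dominate}) consider
\[
 W(x):=\sum_j\frac1{1+X_j}\int_{\Lambda_j}g_t(x-y)\,\mu(dy)\le V(x).
\]
The $j$-th term is at most $f_0/t$, and it vanishes unless $\Lambda_j$ meets $x-B_t$. This happens for at most $\prod_k(2Rr_k+2)^{d_k}\le Ct^\gamma$ sites. Hence $W\le Ct^{\gamma-1}=CL^{-2}$, and so $\min\{V,L^{-2}\}\ge c_1W$. Finally, $\int_{Q_L}W\ge\sum_jw_j\xi_j$ by Fubini's theorem and (\ref{eq:incl}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} -- first part}

We use Chernoff's argument \cite{Che52}. Since $e^{-x}\le1-x/2$ on $[0,1]$,
\[
 \EE\big[e^{-w_j\xi_j/w_*}\big]\le1-\frac{\sigma w_j}{2w_*}\le e^{-\sigma w_j/(2w_*)}.
\]
Markov's inequality, independence and Lemma~\ref{lem:up} give
\begin{equation}\label{eq:chernoff}
 \PP\Big\{\sum_jw_j\xi_j<\frac{\sigma S}4\Big\}
 \le e^{\sigma S/(4w_*)}\prod_j\EE\big[e^{-w_j\xi_j/w_*}\big]
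 \le e^{-\sigma S/(4w_*)}\le e^{-cL^{2\eta}}.
\end{equation}
Fix $a\in\,]0,1]$ such that $aL^{d-2}\le c_1\sigma S/4$ for all large $L$. By (\ref{eq:dominate}), the event in (\ref{eq:Nup}) is contained in the event in (\ref{eq:chernoff}). Given a small $E>0$, let $L$ be the largest integer with $E<c_0aL^{-2}$. Then $L\ge cE^{-1/2}$, and hence $N(E)\le\exp[-cE^{-\eta}]$. \qed

\section{Lower bound}

\subsection{Upper bound on the averaged potential}

Define
\[
 v_j:=\int_{Q_{L+1}-j}f,\qquad J:=\{j\in\Z^d:(Q_{L+1}-j)\cap B_t\ne\emptyset\}.
\]

\begin{lemma}\label{lem:low}
We have $\int_{Q_L}V\le\sum_jv_jX_j$. Moreover, there is a constant $C_1\ge1$ such that, for large $L$,
\[
 \#J\le C_1L^{2\eta},\qquad\sum_{j\in J}v_j\le C_1L^d,\qquad\sum_{j\notin J}v_j\le C_1L^{d-2}.
\]
\end{lemma}

\begin{proof}
The first claim follows from Fubini's theorem and (\ref{eq:incl}). Next, by (\ref{eq:scales}),
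\[
 \#J\le\prod_k(L+2+2Rr_k)^{d_k}\le CL^{2\eta}.
\]
By (\ref{eq:cover}), the two sums are at most $(L+1)^d\|f\|_1$ and $(L+1)^d\int_{\R^d\setminus B_t}f$, respectively. The last integral is at most $CL^{-2}$ by Lemma~\ref{lem:f} and (\ref{eq:scales}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} -- final part}

The two events
\[
 \big\{X_j<L^{-2}\text{ for all }j\in J\big\}\qquad\text{and}\qquad
 \Big\{\sum_{j\notin J}v_jX_j\le2C_1\EE[X_0]\,L^{d-2}\Big\}
\]
are independent, and the second has probability at least $1/2$ by Markov's inequality. When both occur, Lemma~\ref{lem:low} gives $\int_{Q_L}V\le bL^{d-2}$ with $b:=C_1(1+2\EE[X_0])$.

Given a small $E>0$, let $L$ be the smallest positive integer with $E>C_0bL^{-2}$. Then $L$ is large and $L\le CE^{-1/2}$. By (\ref{eq:Nlow}) and Assumption~\ref{ass:mu}(iv),
\begin{equation}
 N(E)\ge\frac{\PP\{X_0<L^{-2}\}^{\#J}}{2L^d}
 \ge\frac{L^{-2\kappa C_1L^{2\eta}}}{2L^d}
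 \ge\exp\big[-CE^{-\eta}\,|\log E|\big].
\end{equation}
This completes the proof of (\ref{eq:main}), and (\ref{eq:limit}) follows by taking logarithms twice. Bounding $\PP\{X_0<L^{-2}\}$ from below by $\PP\{X_0=0\}$ instead gives Remark~\ref{rem:main}(i). \qed

\begin{thebibliography}{DFM21}

\bibitem[AB07]{AB07}
P.~Auscher and B.~Ben~Ali.
\newblock Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials.
\newblock {\em Ann. Inst. Fourier}, 57:1975--2013, 2007.

\bibitem[Che52]{Che52}
H.~Chernoff.
\newblock A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations.
\newblock {\em Ann. Math. Statist.}, 23:493--507, 1952.

\bibitem[CL90]{CL90}
R.~Carmona and J.~Lacroix.
\newblock {\em Spectral theory of random Schr\"odinger operators}.
\newblock Birkh\"auser, Boston, 1990.

\bibitem[DFM21]{DFM21}
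G.~David, M.~Filoche, and S.~Mayboroda.
\newblock The landscape law for the integrated density of states.
\newblock {\em Adv. Math.}, 390:107946, 2021.

\bibitem[DV75]{DV75}
M.~D. Donsker and S.~R.~S. Varadhan.
\newblock Asymptotics for the Wiener sausage.
\newblock {\em Commun. Pure Appl. Math.}, 28:525--565, 1975.

\bibitem[Fef83]{Fef83}
C.~L. Fefferman.
\newblock The uncertainty principle.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 9:129--206, 1983.

\bibitem[Kir89]{Kir89}
W.~Kirsch.
\newblock Random Schr\"odinger operators: a course.
\newblock In {\em Schr\"odinger operators}, volume 345 of {\em Lecture Notes in Physics}, pages 264--370. Springer, 1989.

\bibitem[KM83]{KM83}
W.~Kirsch and F.~Martinelli.
\newblock Large deviations and Lifshitz singularity of the integrated density of states of random Hamiltonians.
\newblock {\em Commun. Math. Phys.}, 89:27--40, 1983.

\bibitem[KM07]{KM07}
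W.~Kirsch and B.~Metzger.
\newblock The integrated density of states for random Schr\"odinger operators.
\newblock In {\em Spectral theory and mathematical physics}, volume 76 of {\em Proc. Sympos. Pure Math.} Amer. Math. Soc., 2007. arXiv:math-ph/0608066.

\bibitem[KS86]{KS86}
W.~Kirsch and B.~Simon.
\newblock Lifshitz tails for periodic plus random potentials.
\newblock {\em J. Stat. Phys.}, 42:799--808, 1986.

\bibitem[KS87]{KS87}
W.~Kirsch and B.~Simon.
\newblock Comparison theorems for the gap of Schr\"odinger operators.
\newblock {\em J. Funct. Anal.}, 75:396--410, 1987.

\bibitem[KW05]{KW05}
W.~Kirsch and S.~Warzel.
\newblock Lifshits tails caused by anisotropic decay: the emergence of a quantum-classical regime.
\newblock {\em Math. Phys. Anal. Geom.}, 8:257--285, 2005. arXiv:math-ph/0310033.

\bibitem[Lif63]{Lif63}
I.~M. Lifshitz.
\newblock Structure of the energy spectrum of the impurity bands in disordered solid solutions.
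\newblock {\em Sov. Phys. JETP}, 17:1159--1170, 1963.

\bibitem[Mez87]{Mez87}
G.~A. Mezincescu.
\newblock Lifschitz singularities for periodic operators plus random potentials.
\newblock {\em J. Stat. Phys.}, 49:1181--1190, 1987.

\bibitem[Nak77]{Nak77}
S.~Nakao.
\newblock On the spectral distribution of the Schr\"odinger operator with random potential.
\newblock {\em Japan. J. Math.}, 3:111--139, 1977.

\bibitem[Pas77]{Pas77}
L.~A. Pastur.
\newblock Behavior of some Wiener integrals as $t\to\infty$ and the density of states of Schr\"odinger equations with random potential.
\newblock {\em Theor. Math. Phys.}, 32:615--620, 1977.

\bibitem[PF92]{PF92}
L.~Pastur and A.~Figotin.
\newblock {\em Spectra of random and almost-periodic operators}.
\newblock Springer, Berlin, 1992.

\bibitem[RS78]{RS78}
M.~Reed and B.~Simon.
\newblock {\em Methods of modern mathematical physics IV: analysis of operators}.
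\newblock Academic Press, New York, 1978.

\bibitem[She12]{She12}
Z.~Shen.
\newblock Existence, uniqueness and anisotropic-decay-caused Lifshitz tails of the integrated density of surface states for random surface models.
\newblock arXiv:1209.5092, 2012.

\bibitem[Sim82]{Sim82}
B.~Simon.
\newblock Schr\"odinger semigroups.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 7:447--526, 1982.

\bibitem[Sim85]{Sim85}
B.~Simon.
\newblock Lifschitz tails for the Anderson model.
\newblock {\em J. Stat. Phys.}, 38:65--76, 1985.

\bibitem[SV17]{SV17}
C.~Schumacher and I.~Veseli\'c.
\newblock Lifshitz tails for Schr\"odinger operators with random breather potential.
\newblock arXiv:1711.07318, 2017.

\bibitem[SV21]{SV21}
C.~Schumacher and I.~Veseli\'c.
\newblock Lifshitz asymptotics and localization for random breather models.
\newblock arXiv:2103.09010, 2021.

\end{thebibliography}

\end{document}
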